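\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{section}

\def\bfx{{\mathbf x}}
\def\bfalp{{\boldsymbol \alpha}}
\def\bfbet{{\boldsymbol \beta}}
\def\bfgam{{\boldsymbol \gamma}}
\def\calD{{\mathcal D}}\def\calE{{\mathcal E}}\def\calH{{\mathcal H}}
\def\calM{{\mathcal M}}\def\calP{{\mathcal P}}\def\calQ{{\mathcal Q}}
\def\calR{{\mathcal R}}\def\calX{{\mathcal X}}
\def\F{{\mathbb F}}\def\R{{\mathbb R}}\def\T{{\mathbb T}}
\def\Z{{\mathbb Z}}\def\Q{{\mathbb Q}}
\def\eps{\varepsilon}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\meas}{meas}

\begin{document}
\title[Sparse polynomials and simultaneous fractional parts]{A Weyl inequality for sparse polynomials and simultaneous small fractional parts}
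\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an inequality of Weyl type for polynomials with few terms and apply it to simultaneous small fractional parts. For any real numbers $\alpha_1,\ldots,\alpha_r$ and all large $N$ we find $n\leq N$ with $\Vert \alpha_i n^d\Vert\leq N^{-c/(rd)}$ for every $i$, where $c>0$ is absolute. More generally, for $r$ polynomials of degree at most $d$ which together involve $t$ monomials, none of them constant, the exponent is $c/(rtd)$. The work of J. Maynard and C. F. Lau gives an exponent of order $1/(rd^2)$.\par
The passage from one polynomial to $r$ polynomials rests on a transference theorem which loses nothing beyond the necessary factor $r$. As a second consequence, for arbitrary polynomials of degree $d\geq 6$ without constant term, we replace Lau's exponent $1/(10.5\,rd(d-1))$ by $1/(2rd(d-1))$.
\end{abstract}

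\maketitle

\section{Introduction}

Let $f_1,\ldots,f_r\in\R[x]$ be polynomials of degree at most $d$ with $f_i(0)=0$, and write $\Vert\gamma\Vert$ for the distance from $\gamma$ to the nearest integer. We look for exponents $\theta>0$ such that
\begin{equation}\label{problem}
\min_{1\leq n\leq N}\ \max_{1\leq i\leq r}\Vert f_i(n)\Vert\leq N^{-\theta}
\end{equation}
holds for all large $N$, uniformly in the coefficients. For $d=1$ Dirichlet's theorem gives $\theta=1/r$, and a random choice of coefficients shows that no larger exponent is possible in any degree. From now on we assume $d\geq 2$, and in describing earlier work we ignore arbitrarily small losses in the exponent.\par
For a single polynomial, Heilbronn \cite{Hei48} obtained $\theta=1/2$ in the case $f_1=\alpha x^2$. For general polynomials of large degree Baker \cite{Bak16} obtained $\theta=1/(2d(d-1))$, which Hu \cite{Hu26} has recently doubled. Much more is known when there are few terms. Using smooth numbers, Wooley reached exponents of order $1/(d\log d)$ for monomials \cite{Woo95} and for polynomials with a bounded number of terms \cite{Woo97}. Following the proof by Chow and Dietmann \cite{CD26} that $G(k)\ll k$ in Waring's problem, Davidson \cite{Dav26} obtained $\theta=1/(12.04\,d)$ for one monomial of large degree.\par
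The simultaneous problem goes back to Danicic \cite{Dan59}. Schmidt \cite{Sch77} proved (\ref{problem}) with $\theta=1/(r^2+r)$ for $f_i=\alpha_ix^2$, and Maynard \cite{May21} found the correct dependence on $r$, namely $\theta=c_d/r$, for all systems. The best known $c_d$ is due to Lau \cite{Lau24} and has order $d^{-2}$. As far as we know, this is also the best result available for many monomials $\alpha_ix^d$. Thus it has been open whether the gain for sparse polynomials survives when several of them are to be made small at once. Our first theorem shows that it does.\par
Let $\calD$ be a finite set of positive integers. We say that a polynomial has \emph{exponents in} $\calD$ if it is a linear combination of the monomials $x^k$ with $k\in\calD$.

\begin{theorem}\label{thm1}
Let $\calD$ be a set of $t$ positive integers with largest element $d\geq 2$, and let $f_1,\ldots,f_r\in\R[x]$ have exponents in $\calD$. Let $N$ be sufficiently large in terms of $d$ and $r$, and suppose that $\delta_1,\ldots,\delta_r\in(0,1]$ satisfy
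\begin{equation*}
\delta_1\cdots\delta_r\geq N^{-1/(12000\,td)}.
\end{equation*}
Then there is an integer $1\leq n\leq N$ with $\Vert f_i(n)\Vert\leq\delta_i$ for $1\leq i\leq r$.
\end{theorem}

In particular (\ref{problem}) holds with $\theta=1/(12000\,rtd)$. For $t=1$ this says that
\begin{equation*}
\min_{1\leq n\leq N}\ \max_{1\leq i\leq r}\Vert \alpha_in^d\Vert\leq N^{-1/(12000\,rd)}
\end{equation*}
for all real $\alpha_1,\ldots,\alpha_r$. There is no restriction on $t$, and for $t=d$ we recover the order of magnitude of Lau's exponent. For $2\leq t=o(d)$ the theorem appears to be new even when $r=1$. We have not tried to optimise the numerical constant.\par
Theorem \ref{thm1} does not reach an exponent independent of $d$, which is what the random model suggests for monomials. However, any further gain in order of magnitude would improve on the known results for one number. To see this, let $B\geq 2$ be an integer and take $f_i=B^{i-1}f$. If $\Vert f_i(n)\Vert\leq 1/(4B)$ for $1\leq i\leq r$, then induction on $i$ gives $\Vert f(n)\Vert\leq B^{-r}/4$. Hence an exponent $\theta$ for $r$ polynomials yields every exponent below $r\theta$ for one polynomial with the same set $\calD$.\par
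The proof of Theorem \ref{thm1} has two independent parts. The first is a Weyl inequality for a suitably weighted sum, which is valid up to savings of size $N^{-c/(td)}$. The second turns any inequality of this kind into a statement about systems, with no loss in the exponent beyond the factor $r$. The second part can also be used with classical Weyl sums. For comparison we record the result of Lau mentioned above.

\begin{theorem}[Lau \cite{Lau24}]\label{thm2a}
Let $\theta<1/(10.5\,rd(d-1))$. Then (\ref{problem}) holds for all $f_1,\ldots,f_r\in\R[x]$ of degree at most $d$ with $f_i(0)=0$, once $N$ is large in terms of $d$, $r$ and $\theta$.
\end{theorem}

We obtain the following sharper form, in which Baker's exponent for one polynomial is simply divided by $r$.

\begin{theorem}\label{thm2}
If $d\geq 6$, then the conclusion of Theorem \ref{thm2a} holds for every
\begin{equation*}
\theta<\frac{1}{2rd(d-1)}.
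\end{equation*}
\end{theorem}

For example, when $d=10$ the exponent $1/(945r)$ is replaced by $1/(180r)$. Theorem \ref{thm1} is stronger than Theorem \ref{thm2} as soon as $d>6000t+1$.\par
We now indicate what is taken from earlier work. The large values estimate in section 2 uses the method of factors and fibres of Chow and Dietmann \cite{CD26}, and for $t=1$ it is in substance theirs. For a monomial, the phases that occur on a fibre are stationary only at multiples of the prime in question, and these can be removed in advance. With several monomials the stationary classes move with the phase. We deal with this by working with tuples of $4t$ variables and with several primes at once, in the spirit of the Linnik--Karatsuba treatment of Vinogradov's mean value. The transference argument in section 3 uses Schmidt's induction on the dimension of a lattice \cite{Sch77} and Maynard's idea of finding many frequencies with a common denominator \cite{May21}. Our version of the latter step, Lemma \ref{lemden}, is efficient enough for exponents of order $1/d$.\par
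Section 2 leads up to the Weyl inequality, which is Lemma \ref{lemweyl}. In section 3 we prove the transference theorem and deduce Theorems \ref{thm1} and \ref{thm2}.

\section{A Weyl inequality for sparse polynomials}

Write $\calD=\{d_1,\ldots,d_t\}$ and $D=d_1+\ldots+d_t$, so that $D\leq td$. Let $\T=\R/\Z$ and $e(z)=e^{2\pi iz}$. For $\bfalp\in\T^t$ and positive integers $m,x$ we put
\begin{equation*}
\bfalp(x)=\sum_{j=1}^t\alpha_jx^{d_j},\qquad m*\bfalp=(m^{d_1}\alpha_1,\ldots,m^{d_t}\alpha_t).
\end{equation*}
Then $(m*\bfalp)(x)=\bfalp(mx)$. The map $\bfalp\mapsto m*\bfalp$ preserves Haar measure, and each of its fibres has $m^D$ elements. In this section implied constants may depend on $d$ and on an arbitrarily small $\eps>0$, whose value may change from line to line.\par
We use the following consequence of Vinogradov's mean value theorem.

\begin{lemma}[Theorem 1.5 in \cite{Woo12}]\label{lemwoo}
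Let $2\leq l\leq k$ and $\gamma_1,\ldots,\gamma_k\in\R$. Suppose that $|\gamma_l-a/q|\leq q^{-2}$ with $\gcd(a,q)=1$ and $1\leq q\leq Y^l$. Then
\begin{equation*}
\sum_{1\leq y\leq Y}e(\gamma_1y+\ldots+\gamma_ky^k)\ll_{k,\eps}Y^{1+\eps}\left(q^{-1}+Y^{-1}+qY^{-l}\right)^{1/(2k(k-1))}.
\end{equation*}
\end{lemma}

To a prime power modulus, this gives a saving that depends on the size of the modulus and not on the degree. The argument is of a well-known type; compare \cite[Section 3]{CD26}.

\begin{lemma}\label{lempp}
Let $1\leq\rho\leq d$, let $p$ be a prime with $d<p\leq X^{\rho/(12d)}$, and let $2\leq h\leq d$. There is an integer $1\leq l\leq h$, depending only on $p$, $h$ and $X$, with the following property. If $g\in\Z[x]$ has degree at most $d$ and $p\nmid g^{(l)}(a)$, then
\begin{equation*}
\sum_{\substack{1\leq x\leq X\\ x\equiv a\ (\mathrm{mod}\ p)}}e\left(g(x)/p^h\right)\ll p^{-1}X^{1-1/(25\rho^2)}.
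\end{equation*}
\end{lemma}

\begin{proof}
If $p^h\leq X^{1/2}$ we take $l=1$. Since $g(x+p^{h-1}z)\equiv g(x)+p^{h-1}zg'(x)$ modulo $p^h$, the sum over any interval of length $p^h$ vanishes. The whole sum is therefore at most $p^{h-1}\leq X^{1/2}/p$ in modulus.\par
Now let $p^h>X^{1/2}$, and let $u$ be least with $p^u\geq X^{1/12}$. As $p\leq X^{1/12}$ we have $p^u\leq X^{1/6}$, and so $p^{3u}<p^h\leq X^{\rho/12}\leq p^{\rho u}$. Hence $k=\lfloor h/u\rfloor$ satisfies $3\leq k\leq\rho$. We take $l=k-1$. Split the sum into $p^{u-1}$ progressions $x=x_0+p^uy$, each of length $Y\asymp X/p^u\geq X^{5/6}$. The coefficient of $y^i$ in $g(x_0+p^uy)/p^h$ is $p^{ui-h}g^{(i)}(x_0)/i!$. It is an integer for $i>k$. For $i=l$ it has exact denominator $q=p^{h-ul}$, and $u\leq h-ul<2u$ gives $X^{1/12}\leq q\leq X^{1/3}$. By Lemma \ref{lemwoo} each progression contributes $O(YX^{\eps-1/(24\rho^2)})$, which suffices.
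\end{proof}

Next we construct the weights. Put $L_0=125$, and for $\nu\geq 1$ define
\begin{equation*}
\rho_\nu=\min\left\{d,(L_{\nu-1}/125)^{1/2}\right\},\qquad L_\nu=L_{\nu-1}\left(1+\frac{\rho_\nu}{12d}\right).
\end{equation*}
Let $J$ be the least index with $L_J\geq 8000td$. We claim that
\begin{equation}\label{eqnJ}
J\leq 62d\quad\text{and}\quad 8000td\leq L_J\leq 8700td.
\end{equation}
The second assertion is clear, since $L_\nu\leq\frac{13}{12}L_{\nu-1}$. For the first, let $\lambda_\nu=(L_\nu/125)^{1/2}$. We have $1-(1+z)^{-1/2}\geq z/3$ for $0\leq z\leq 1/12$, and hence $\lambda_{\nu-1}^{-1}-\lambda_\nu^{-1}\geq 1/(36d)$ whenever $\lambda_{\nu-1}\leq d$. As $\lambda_0=1$, this forces $\lambda_{36d}>d$, so that $L_{36d}>125td$. Each later step multiplies $L_\nu$ by $13/12$, and $(13/12)^{52}>64$. Thus $J\leq 36d+52\leq 62d$.\par
Let $T$ be large in terms of $d$. Put $X_\nu=T^{L_\nu}$ and $M_\nu=X_\nu/X_{\nu-1}$, and let $\calP_\nu$ be the set of primes in $(M_\nu/2,M_\nu]$. By construction
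\begin{equation}\label{eqnM}
T^{10/d}\leq M_\nu\leq X_\nu^{\rho_\nu/(12d)},\qquad X_\nu^{1/(25\rho_\nu^2)}\geq T^5.
\end{equation}
For $0\leq\nu\leq J$, let $w_\nu(x)$ be the probability that $x=x_0p_1\cdots p_\nu$, where the integer $1\leq x_0\leq X_0$ and the primes $p_i\in\calP_i$ are chosen uniformly and independently. Then $w_\nu$ is supported on $[1,X_\nu]$, and the divisor bound gives
\begin{equation}\label{eqnw}
w_\nu(x)\ll T^\eps X_\nu^{-1}.
\end{equation}
The sums $S_\nu(\bfalp)=\sum_xw_\nu(x)e(\bfalp(x))$ are bounded by $1$ and satisfy
\begin{equation}\label{eqnrec}
S_\nu(\bfalp)=\frac{1}{\sharp\calP_\nu}\sum_{p\in\calP_\nu}S_{\nu-1}(p*\bfalp).
\end{equation}

Put $s=4t$. We call $\bfx\in\Z^s$ \emph{bad} for the prime $p$ if there are $g\in\F_p[x]$ with exponents in $\calD$ and $1\leq l\leq d$ such that $g^{(l)}$ is not the zero polynomial, but $g^{(l)}(x_i)=0$ for at least $2t$ indices $i$. Otherwise $\bfx$ is \emph{good} for $p$. By choosing first $l$ and $g$, then $2t$ indices, and then the coordinates, we see that the number of bad classes modulo $p$ is at most
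\begin{equation}\label{eqnbad}
d\,p^t\,2^s\,d^{2t}p^{2t}\ll p^{s-t}.
\end{equation}

\begin{lemma}\label{lemfibre}
Let $1\leq\nu\leq J$ and $p\in\calP_\nu$. Let $\calX\subset\Z^s$ be any set of tuples which are good for $p$, and put
\begin{equation*}
\Phi(\bfalp)=\sum_{\bfx\in\calX}w_\nu(x_1)\cdots w_\nu(x_s)\,e(\bfalp(x_1)+\ldots+\bfalp(x_s)).
\end{equation*}
Let $c>0$ depend only on $d$. Then for every $\bfbet\in\T^t$ there are $O(T^{8t+\eps})$ points $\bfalp$ with $p*\bfalp=\bfbet$ and $|\Phi(\bfalp)|\geq cT^{-s}$.
\end{lemma}

\begin{proof}
Write $X=X_\nu$, and let $\calR$ be the set of these points. Define
\begin{equation*}
H(\bfgam)=X^{-s}\sum_{\substack{\bfx\in[1,X]^s\\ \bfx\text{ good for }p}}e(\bfgam(x_1)+\ldots+\bfgam(x_s)).
\end{equation*}
We use the Hal\'asz--Montgomery argument. Write $\sum_{\bfalp\in\calR}|\Phi(\bfalp)|=\sum_{\bfalp\in\calR}\zeta_\bfalp\Phi(\bfalp)$ with $|\zeta_\bfalp|=1$, apply Cauchy's inequality in $\bfx$, and extend the sum from $\calX$ to all good tuples in $[1,X]^s$. By (\ref{eqnw}) this gives
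\begin{equation}\label{eqnHM}
T^{-8t}(\sharp\calR)^2\ll T^\eps\sum_{\bfalp,\bfalp'\in\calR}|H(\bfalp-\bfalp')|.
\end{equation}
Each difference $\bfgam=\bfalp-\bfalp'$ satisfies $p*\bfgam=0$, so it has order $p^h$ in $\T^t$ for some $0\leq h\leq d$. If $h\geq 1$, then $\bfgam(x)=g(x)/p^h$, where $g\in\Z[x]$ has exponents in $\calD$. Some coordinate $\gamma_j$ has order exactly $p^h$, and $p^{d_j}\gamma_j=0$ shows that $d_j\geq h$. Therefore the degree of $g$ modulo $p$ lies between $h$ and $d$. Since $p>d$, none of $g',\ldots,g^{(h)}$ vanishes identically modulo $p$.\par
Suppose that $h\geq 2$, and let $l$ be given by Lemma \ref{lempp} with $\rho=\rho_\nu$. Split $H(\bfgam)$ into good classes modulo $p$. On each class the sum factors into $s$ sums, and for at least $2t$ of the factors the residue is not a root of $g^{(l)}$. By Lemma \ref{lempp} and (\ref{eqnM}) each of these factors saves $T^{-5}$. Hence $H(\bfgam)\ll T^{-10t}$.\par
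Suppose that $h=1$. Weil's bound gives $X^{-1}\sum_{x\leq X}e(g(x)/p)\ll p^{-1/2}$, since $p\leq X^{1/12}$. Restoring the bad tuples by means of (\ref{eqnbad}), we get $H(\bfgam)\ll p^{-s/2}+p^{-t}\ll p^{-t}$. There are fewer than $p^t$ such $\bfgam$. Finally $H(0)\leq 1$.\par
Thus the right hand side of (\ref{eqnHM}) is $O(T^\eps\sharp\calR+T^{\eps-10t}(\sharp\calR)^2)$. For large $T$ the second term is absorbed by the left hand side, and the lemma follows.
\end{proof}

Let $\mu_\nu(V)$ denote the measure of the set of $\bfalp\in\T^t$ with $|S_\nu(\bfalp)|\geq 1/V$.

\begin{lemma}\label{lemlarge}
For $0\leq\nu\leq J$ and $0<V\leq 2^{J-\nu+2}T$ we have
\begin{equation}\label{eqnlarge}
\mu_\nu(V)\ll V^{D+1}T^{125D+18t\nu+\eps}X_\nu^{-D}.
\end{equation}
In particular, $\mu_J(4T)\ll T^{1244td}X_J^{-D}$.
\end{lemma}

\begin{proof}
The last assertion follows from (\ref{eqnlarge}), (\ref{eqnJ}) and $D\leq td$. Since $\mu_\nu(V)=0$ for $V<1$, we may assume $V\geq 1$. For $\nu=0$ the bound (\ref{eqnlarge}) is trivial. Let $\nu\geq 1$ and assume it for $\nu-1$. Write $\calP=\calP_\nu$ and $M=M_\nu$, and let $\omega$ be the least positive integer with $M^\omega\geq T^5$. Then $\omega\leq d$ by (\ref{eqnM}), and
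\begin{equation}\label{eqnomega}
\omega=1\quad\text{or}\quad M^\omega\leq M^{2(\omega-1)}<T^{10}.
\end{equation}
For $\bfalp$ with $|S_\nu(\bfalp)|\geq 1/V$, let $\calQ(\bfalp)$ be the set of $p\in\calP$ with $|S_{\nu-1}(p*\bfalp)|\geq 1/(2V)$. From (\ref{eqnrec}) we obtain
\begin{equation}\label{eqnQ}
\sharp\calQ(\bfalp)\geq\sum_{p\in\calQ(\bfalp)}|S_{\nu-1}(p*\bfalp)|\geq\frac{\sharp\calP}{2V}.
\end{equation}
We bound the measure of two sets of $\bfalp$ separately.\par
Case (a): $\sharp\calQ(\bfalp)<\omega$. By (\ref{eqnQ}), some $p\in\calP$ has $|S_{\nu-1}(p*\bfalp)|\geq\sharp\calP/(2\omega V)$. These $\bfalp$ therefore have measure at most
\begin{equation*}
\sharp\calP\cdot\mu_{\nu-1}\left(\frac{2\omega V}{\sharp\calP}\right)\ll V^{D+1}T^{125D+18t(\nu-1)+\eps}(X_{\nu-1}\,\sharp\calP)^{-D}.
\end{equation*}
This is acceptable, because $\sharp\calP\gg M/\log M$.\par
Case (b): $\sharp\calQ(\bfalp)\geq\omega$. For a set $\Pi\subset\calP$ of $\omega$ primes, let $\calE(\Pi)$ be the set of $\bfalp$ with $|S_\nu(\bfalp)|\geq 1/V$ and $\Pi\subset\calQ(\bfalp)$. If $\omega\geq 2$, there are at most $T^{10}$ sets $\Pi$, by (\ref{eqnomega}). If $\omega=1$, then by (\ref{eqnQ}) every $\bfalp$ under consideration lies in a proportion at least $1/(2V)$ of the sets $\calE(\Pi)$. In either event the measure in case (b) is
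\begin{equation}\label{eqncaseb}
\ll T^{10}\max_\Pi\ \meas\calE(\Pi).
\end{equation}
Fix $\Pi$, and expand $S_\nu(\bfalp)^s$ as a sum over $s$-tuples. The product of the primes in $\Pi$ is $\gg T^5$, and by (\ref{eqnomega}) it is at most $X_\nu$. By (\ref{eqnw}), (\ref{eqnbad}) and the Chinese remainder theorem, the tuples which are bad for every $p\in\Pi$ have total weight $O(T^{\eps-5t})$. We assign each remaining tuple to the least $p\in\Pi$ for which it is good. This gives
\begin{equation*}
S_\nu(\bfalp)^s=\sum_{p\in\Pi}\Phi_p(\bfalp)+O(T^{\eps-5t}),
\end{equation*}
where $\Phi_p$ has the shape in Lemma \ref{lemfibre}, with a set $\calX$ depending on $\Pi$ and $p$ but not on $\bfalp$. On $\calE(\Pi)$ the left hand side has modulus at least $V^{-s}\gg T^{-4t}$. So for each $\bfalp\in\calE(\Pi)$ there is $p\in\Pi$ with
\begin{equation*}
|\Phi_p(\bfalp)|\gg T^{-s}\quad\text{and}\quad|S_{\nu-1}(p*\bfalp)|\geq 1/(2V).
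\end{equation*}
The second condition defines a union of fibres of $\bfalp\mapsto p*\bfalp$, of measure $\mu_{\nu-1}(2V)$. By Lemma \ref{lemfibre}, the first condition holds at only $O(T^{8t+\eps})$ of the $p^D$ points of each fibre. Hence
\begin{equation*}
\meas\calE(\Pi)\ll T^{8t+\eps}M^{-D}\mu_{\nu-1}(2V).
\end{equation*}
We insert this into (\ref{eqncaseb}). As $8t+10\leq 18t$, the induction is complete.
\end{proof}

One more multiplicative factor converts this into a pointwise estimate, as in Vinogradov's method. Given a large real number $N$, we define $T$ by $X_J=N^{3/4}$, and we put $Y=X_J$ and $U=\lfloor N^{1/4}\rfloor$. Then (\ref{eqnJ}) gives
\begin{equation}\label{eqnT}
T\geq N^{1/(11600\,td)},\qquad U\geq T^{2600td},\qquad U^3\leq Y.
\end{equation}
We set
\begin{equation*}
S(\bfalp)=\frac1U\sum_{m=1}^US_J(m*\bfalp).
\end{equation*}
This has the form $\sum_nw(n)e(\bfalp(n))$ for a probability measure $w$ on the integers in $[1,N]$.

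\begin{lemma}\label{lemweyl}
Let $\bfalp\in\R^t$ and $1\leq V\leq N^{1/(11600\,td)}$. Then one of the following holds.\\
i) $|S(\bfalp)|<1/V$.\\
ii) There are integers $q,a_1,\ldots,a_t$ with $\gcd(q,a_1,\ldots,a_t)=1$ such that
\begin{equation*}
1\leq q\ll V^dN^\eps,\qquad|q\alpha_j-a_j|\ll V^dN^{\eps-d_j},\quad 1\leq j\leq t.
\end{equation*}
\end{lemma}

\begin{proof}
Assume that $|S(\bfalp)|\geq 1/V\geq 1/T$. We first find a crude rational approximation and then refine it.\par
Let $\calM$ be the set of integers $U/(4T)<m\leq U$ with $|S_J(m*\bfalp)|\geq 1/(2T)$. Then $\sharp\calM\geq U/(4T)$. Divide $\T^t$ into boxes with side lengths $1/\lceil T^2Y^{d_j}\rceil$. On each box $S_J$ varies by $O(T^{-2})$, so $|S_J|\geq 1/(4T)$ throughout any box containing a point $m*\bfalp$ with $m\in\calM$. By Lemma \ref{lemlarge}, the number of these boxes is at most
\begin{equation*}
W=T^{1250td}.
\end{equation*}
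This divides $\calM$ into at most $W$ classes, and if $m,m'$ lie in the same class then
\begin{equation}\label{eqnclass}
\Vert\alpha_j(m^{d_j}-m'^{d_j})\Vert\leq Y^{-d_j},\quad 1\leq j\leq t.
\end{equation}
Some class has at least $U/(4TW)$ elements. Its largest element $m$ and its smallest element $m'$ satisfy $(U/T)^{d_j}W^{-1}\ll m^{d_j}-m'^{d_j}\leq U^{d_j}$. Hence $\alpha_j=b_j/q_j+\beta_j$, where
\begin{equation}\label{eqncrude}
\gcd(b_j,q_j)=1,\quad q_j\leq U^{d_j},\quad|\beta_j|\leq Y^{-d_j},\quad|\beta_j|\ll T^dWN^{-d_j}.
\end{equation}
Now let $m,m'$ be any two elements of any one class. By (\ref{eqnT}), (\ref{eqnclass}) and (\ref{eqncrude}), the number $(m^{d_j}-m'^{d_j})b_j/q_j$ is within $2U^{-2d_j}<1/q_j$ of an integer. Therefore
\begin{equation}\label{eqndiv}
q_j\mid m^{d_j}-m'^{d_j},\quad 1\leq j\leq t.
\end{equation}

Let $q=\lcm(q_1,\ldots,q_t)\leq U^D$. Write each $m\in\calM$ as $uv$, where $\gcd(v,q)=1$ and every prime factor of $u$ divides $q$. By Rankin's trick there are $O(T^\eps)$ possible values $u\leq U$. In particular only $O(UT^{\eps-2})$ integers $m\leq U$ have $u>T^2$. It follows that there are a class and a value $u\leq T^2$ for which $\gg U/(T^{1+\eps}W)$ integers $v$ occur. By (\ref{eqndiv}), any two of them satisfy $q\mid u^d(v^{d!}-v'^{d!})$. So $v^{d!}$ is constant modulo $q'=q/\gcd(q,u^d)$. Since $v$ is coprime to $q'$, it lies in one of $O(T^\eps)$ residue classes modulo $q'$, and we obtain
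\begin{equation*}
\frac{U}{TW}\ll T^\eps\left(1+\frac{U}{q'}\right).
\end{equation*}
By (\ref{eqnT}) this forces $q'\ll T^2W$, and hence $q\ll T^{2d+2}W$.\par
Put $a_j=b_jq/q_j$, so that $\gcd(q,a_1,\ldots,a_t)=1$, and put $\Xi=1+\sum_j|\beta_j|N^{d_j}$. Then $q\Xi\ll T^{3d+2}W^2\leq UT^{-2}$. For $1\leq y\leq Y$, splitting into residue classes modulo $q$ gives
\begin{equation*}
\frac1U\sum_{m=1}^Ue(\bfalp(my))=\frac1q\sum_{z=1}^qe\Big(\sum_j\frac{a_j(yz)^{d_j}}{q}\Big)\int_0^1e\Big(\sum_j\beta_j(yU\xi)^{d_j}\Big)\,\mathrm d\xi+O\Big(\frac{q\Xi}{U}\Big).
\end{equation*}
We recall two standard estimates for polynomials of degree at most $d$ without constant term \cite[Theorems 7.1 and 7.3]{Vau97}. If the coefficients are rational with least common denominator $q_0$, then the mean value of the exponential over a period is $O(q_0^{\eps-1/d})$. If the coefficients are real numbers $\gamma_j$, then its integral over $[0,1]$ is $O((1+\sum_j|\gamma_j|)^{-1/d})$. The greatest common divisor of $q$ and the numbers $a_jy^{d_j}$ divides $\gcd(q,y^d)$, which is at most $\gcd(q,y)^d$. So the normalised complete sum above is $O(q^{\eps-1/d}\gcd(q,y))$, and the integral is $O(\Xi^{-1/d}Y/y)$. We multiply by $w_J(y)$, sum over $y$ and use (\ref{eqnw}). The result is
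\begin{equation*}
\frac1V\leq|S(\bfalp)|\ll T^\eps(q\Xi)^{-1/d}\sum_{y\leq Y}\frac{\gcd(q,y)}{y}+T^{-2}\ll T^{2\eps}(q\Xi)^{-1/d}+T^{-2}.
\end{equation*}
As $V\leq T$, we conclude that $q\Xi\ll V^dN^\eps$, which is alternative ii).
\end{proof}

\section{Applications}

In this section we prove Theorems \ref{thm1} and \ref{thm2}. Both follow from one transference theorem, and we begin by isolating the information on exponential sums that it needs.

\begin{hypothesis}[Hypothesis on $\calD$ with parameter $\sigma$]\label{hyp}
For each $\eta>0$ and every sufficiently large $N$, there is a probability measure $w$ on the integers in $[1,N]$ with the following property. For $\bfalp\in\R^t$ and $1\leq V\leq N^\sigma$, either\\
i) $|\sum_nw(n)e(\bfalp(n))|<1/V$, or\\
ii) there are integers $1\leq q\leq V^dN^\eta$ and $a_1,\ldots,a_t$ with
\begin{equation*}
|q\alpha_j-a_j|\leq V^dN^{\eta-d_j},\quad 1\leq j\leq t.
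\end{equation*}
\end{hypothesis}

Let $\Lambda$ be a lattice of full rank in an $r$-dimensional Euclidean space $E$, with dual lattice $\Lambda^*$. We measure its size by
\begin{equation*}
\Delta(\Lambda)=\sharp\{\xi\in\Lambda^*:|\xi|\leq 1\}.
\end{equation*}
A ball of radius $1/2$ contains at most $\Delta(\Lambda)$ points of $\Lambda^*$. Hence any ball of bounded radius contains $O(\Delta(\Lambda))$ of them, a fact which we use without further mention.

\begin{theorem}\label{thmtransfer}
Suppose that Hypothesis \ref{hyp} holds with a parameter $\sigma\leq 1/(10d)$. Let $0<\tau<\sigma$, and let $N$ be sufficiently large in terms of $\calD$, $r$, $\sigma$ and $\tau$. If $\Delta(\Lambda)\leq N^\tau$, then for any $v_1,\ldots,v_t\in E$ there is an integer $1\leq n\leq N$ with
\begin{equation*}
\dist\left(n^{d_1}v_1+\ldots+n^{d_t}v_t,\ \Lambda\right)\leq 1.
\end{equation*}
\end{theorem}

From now on implied constants may also depend on $r$, $\sigma$ and $\tau$, and we put $\eta=(\sigma-\tau)/4$. The next lemma produces many frequencies with the same denominator. The passage to a subset on which no further divisor is too frequent is taken from \cite{May21}.

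\begin{lemma}\label{lemden}
In the situation of Theorem \ref{thmtransfer}, let $1\leq Q\leq N^{1/10}$, and let $\calH$ be a non-empty set of vectors in $\Lambda^*$ of length $O(1)$. Suppose that for each $\xi\in\calH$ there is $\bfgam_\xi\in(\Q/\Z)^t$, of order $q_\xi\leq Q$, such that
\begin{equation}\label{eqnapprox}
\Vert\xi\cdot v_j-\gamma_{\xi,j}\Vert\leq QN^{-d_j},\quad 1\leq j\leq t.
\end{equation}
Then at least $\frac12Q^{-1/(2d)}N^{-\eta}\,\sharp\calH$ elements of $\calH$ have the same value of $q_\xi$.
\end{lemma}

\begin{proof}
Let $\kappa=1/(2d)$, and choose a positive integer $q_0$ which maximises $q_0^\kappa\,\sharp\{\xi\in\calH:q_0\mid q_\xi\}$. Let $\calH_0$ be the set of $\xi\in\calH$ with $q_0\mid q_\xi$, and write $q_\xi=q_0u_\xi$ for these. By maximality we have $\sharp\calH_0\geq Q^{-\kappa}\sharp\calH$ and
\begin{equation}\label{eqnspread}
\sharp\{\xi\in\calH_0:m\mid u_\xi\}\leq m^{-\kappa}\,\sharp\calH_0\quad\text{for all }m\geq 1.
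\end{equation}
If $u_\xi\leq N^\eta$ for at least half of $\calH_0$, the lemma follows from the pigeonhole principle. We show that the opposite case cannot occur.\par
In that case there are $N^\eta\leq B\leq Q$ and $\calH_1\subset\calH_0$ such that $\sharp\calH_1\gg\sharp\calH_0/\log N$ and $B<u_\xi\leq 2B$ on $\calH_1$. Let $k$ be the least positive integer with $B^{\kappa k}\geq N^\sigma$. Then $k\ll 1$. Choose $\xi_1,\ldots,\xi_{2k}$ uniformly and independently from $\calH_1$, and write $u_i$ and $\bfgam_i$ for the associated quantities. A sum of $k$ elements of $\calH$ takes $O(N^\tau)$ values. By Cauchy's inequality, the event
\begin{equation}\label{eqnevent}
\xi_1+\ldots+\xi_k=\xi_{k+1}+\ldots+\xi_{2k}
\end{equation}
therefore has probability $\gg N^{-\tau}$.\par
Suppose that (\ref{eqnevent}) holds, and let $\bfgam=\bfgam_1+\ldots+\bfgam_k-\bfgam_{k+1}-\ldots-\bfgam_{2k}$. By (\ref{eqnapprox}), each coordinate of $\bfgam$ is within $O(N^{-9/10})$ of $0$. By the minimality of $k$, the order of $\bfgam$ is at most
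\begin{equation*}
q_0(2B)^{2k}\ll QB^2N^{2\sigma/\kappa}\leq Q^3N^{4d\sigma}\leq N^{7/10}.
\end{equation*}
Hence $\bfgam=0$. Since $q_0\bfgam_i$ has order $u_i$, each $u_i$ divides the least common multiple of the others. So every prime power dividing $\lcm(u_1,\ldots,u_{2k})$ divides at least two of the $u_i$. If we put $g_1=1$ and $g_i=\gcd(u_i,\lcm(u_1,\ldots,u_{i-1}))$ for $i\geq 2$, it follows that
\begin{equation*}
g_1\cdots g_{2k}=\frac{u_1\cdots u_{2k}}{\lcm(u_1,\ldots,u_{2k})}\geq(u_1\cdots u_{2k})^{1/2}\geq B^k.
\end{equation*}

Now drop the assumption (\ref{eqnevent}). By (\ref{eqnspread}), the expectation of $g_i^\kappa$ given $\xi_1,\ldots,\xi_{i-1}$ is
\begin{equation*}
\ll\sum_{m\mid\lcm(u_1,\ldots,u_{i-1})}m^\kappa\cdot m^{-\kappa}\log N\ll N^\eps.
\end{equation*}
So $(g_1\cdots g_{2k})^\kappa$ has expectation $O(N^\eps)$. By Markov's inequality, (\ref{eqnevent}) has probability $O(N^\eps B^{-\kappa k})=O(N^{\eps-\sigma})$. As $\tau<\sigma$, this is a contradiction for large $N$.
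\end{proof}

\begin{proof}[Proof of Theorem \ref{thmtransfer}]
We use induction on $r$, for all $\tau<\sigma$ at once. The case $r=0$ is trivial. Let $r\geq 1$, write $f(n)=\sum_jn^{d_j}v_j$, and suppose that $\dist(f(n),\Lambda)>1$ for all $1\leq n\leq N$.\par
Fix a non-zero real Schwartz function $\psi$ on $E\cong\R^r$ whose Fourier transform has compact support. After a dilation of $\psi$, the function $\phi(x)=(1-|x|^2)\psi(x)^2$ has positive integral. Moreover $\phi\leq 0$ outside the unit ball, and $\widehat\phi$ is supported in a ball $|\xi|\leq Z$ with $Z\ll 1$. Let $w$ be the measure from Hypothesis \ref{hyp}. Poisson summation gives
\begin{equation*}
0\geq\det(\Lambda)\sum_nw(n)\sum_{\lambda\in\Lambda}\phi(f(n)+\lambda)=\sum_{\xi\in\Lambda^*}\widehat\phi(\xi)\sum_nw(n)e(\xi\cdot f(n)).
\end{equation*}
The term $\xi=0$ is a positive constant, and so
\begin{equation*}
\sum_{\substack{\xi\in\Lambda^*\\ 0<|\xi|\leq Z}}\Big|\sum_nw(n)e(\xi\cdot f(n))\Big|\gg 1.
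\end{equation*}
There are $O(N^\tau)$ terms. By a dyadic decomposition we find $1\leq V\ll N^\tau$ and a set $\calH$ of $\gg V/\log N$ of these vectors $\xi$ for which the inner sum has modulus at least $1/V$. Put $Q=V^dN^\eta$. For large $N$ we have $V\leq N^\sigma$ and $Q\leq N^{d\sigma}\leq N^{1/10}$. Hypothesis \ref{hyp} now supplies the approximations (\ref{eqnapprox}), and Lemma \ref{lemden} gives an integer $q\leq Q$ and a set $\calH'\subset\calH$ on which $q_\xi=q$, with
\begin{equation}\label{eqnHprime}
\sharp\calH'\geq\max\{1,V^{1/2}N^{-2\eta}\}.
\end{equation}

Let $F$ be the real span of $\calH'$, of dimension $l\geq 1$. Put $\Gamma=\Lambda^*\cap F$ and $G=1/\det(\Gamma)$. Choose $\xi_1,\ldots,\xi_l\in\calH'$ spanning a parallelepiped of the largest possible volume $A$, so that $0<A\ll 1$. They generate a sublattice of $\Gamma$ of index $I=AG$. By Cramer's rule and the maximality of $A$, every element of $\calH'$ has the form $\sum_ic_i\xi_i$ with $|c_i|\leq 1$. Each coset of the sublattice contains at most $3^l$ such vectors, and so $\sharp\calH'\leq 3^lI$. Together with (\ref{eqnHprime}) this gives
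\begin{equation}\label{eqnG}
1\leq I\ll G,\qquad A^{-1}\leq G,\qquad Q\ll G^{2d}N^{(4d+1)\eta}.
\end{equation}

The set $\Lambda_1=\Lambda\cap F^\perp$ is a lattice of full rank in $F^\perp$, and its dual is the orthogonal projection of $\Lambda^*$. The points of $\Lambda^*$ above a given point of $\Lambda_1^*$ form a coset of $\Gamma$. Tile $F$ by translates of the half-open parallelepiped spanned by $\xi_1,\ldots,\xi_l$. Each tile has bounded diameter and contains the $F$-components of exactly $I$ points of the coset, and $\gg 1/A$ tiles meet the unit ball. Hence each point of $\Lambda_1^*$ of length at most $1$ has $\gg G$ lifts of bounded length. It follows that
\begin{equation}\label{eqnDelta}
\Delta(2\Lambda_1)\ll\Delta(\Lambda_1)\ll N^\tau/G,
\end{equation}
and in particular $G\ll N^\tau$.\par
Next we move the polynomial into $F^\perp$. By (\ref{eqnapprox}) there are real numbers $\beta_{ij}$ with $|\beta_{ij}|\leq QN^{-d_j}$ and $\xi_i\cdot v_j-\beta_{ij}\in q^{-1}\Z$. Define $b_j\in F$ by $\xi_i\cdot b_j=\beta_{ij}$ for $1\leq i\leq l$. The basis of $F$ dual to $\xi_1,\ldots,\xi_l$ consists of vectors of length $O(1/A)$, so that
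\begin{equation}\label{eqnb}
|b_j|\ll QGN^{-d_j}.
\end{equation}
For $\xi\in\Gamma$ the vector $I\xi$ is an integral combination of $\xi_1,\ldots,\xi_l$. Hence $\xi\mapsto(qI)^{d_j}\,\xi\cdot(v_j-b_j)$ is a homomorphism from $\Gamma$ to $\Z$. As $\Gamma$ is a direct summand of $\Lambda^*$, it extends to $\Lambda^*$, and so it is given by the inner product with some $\lambda_j\in\Lambda$. Thus
\begin{equation*}
v_j'=(qI)^{d_j}(v_j-b_j)-\lambda_j\in F^\perp.
\end{equation*}

Put $N_1=N^{1-\eta}(QG)^{-2}$ and $\tau_1=\tau+2\eta<\sigma$. Since $Q\leq N^{1/10}$ and $G\ll N^{1/20}$, we have $N_1\geq N^{1/2}$. By (\ref{eqnG}) we also have $N_1\gg N^{1-(8d+3)\eta}G^{-(4d+2)}$. As $(8d+3)\tau_1\leq 1$ and $G\gg 1$, this implies
\begin{equation*}
N_1^{\tau_1}\gg N^{\tau_1-\eta}/G=N^{\tau+\eta}/G.
\end{equation*}
Comparing with (\ref{eqnDelta}), we see that $\Delta(2\Lambda_1)\leq N_1^{\tau_1}$ for large $N$. The inductive hypothesis, applied to the lattice $2\Lambda_1$ and the vectors $2v_j'$, gives an integer $1\leq m\leq N_1$ for which $\sum_jm^{d_j}v_j'$ is within $1/2$ of $\Lambda_1$.\par
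Finally let $n=qIm$. Then $n\ll QGN_1=N^{1-\eta}/(QG)$, so $n\leq N$. We have
\begin{equation*}
f(n)=\sum_jm^{d_j}\lambda_j+\sum_jm^{d_j}v_j'+\sum_jn^{d_j}b_j,
\end{equation*}
and by (\ref{eqnb}) the last sum is $O(QGn/N)=O(N^{-\eta})$. Therefore $\dist(f(n),\Lambda)\leq 1$, contrary to our assumption.
\end{proof}

It remains to choose the lattice and to supply the hypothesis.

\begin{proof}[Proof of Theorem \ref{thm1}]
By Lemma \ref{lemweyl}, Hypothesis \ref{hyp} holds with $\sigma=1/(11600\,td)$. Take $\tau=1/(11800\,td)$ and $\Lambda=\delta_1^{-1}\Z\times\ldots\times\delta_r^{-1}\Z$. For large $N$ we have
\begin{equation*}
\Delta(\Lambda)\leq\prod_{i=1}^r(1+2/\delta_i)\leq 3^r(\delta_1\cdots\delta_r)^{-1}\leq N^\tau.
\end{equation*}
Theorem \ref{thmtransfer} gives $1\leq n\leq N$ such that $(f_1(n)/\delta_1,\ldots,f_r(n)/\delta_r)$ is within distance $1$ of $\Lambda$. Then $\Vert f_i(n)\Vert\leq\delta_i$ for each $i$. For given $d$ there are only finitely many sets $\calD$, so the threshold for $N$ depends only on $d$ and $r$.
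\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We use Theorem 4 of Baker \cite{Bak16}. It states that for $d\geq 3$, small $\eps>0$ and large $N$, the inequalities
\begin{equation*}
\Big|\sum_{n=1}^Ne(\alpha_1n+\ldots+\alpha_dn^d)\Big|\geq A>N^{1-1/(2d(d-1))+\eps}
\end{equation*}
imply the existence of integers $1\leq q\leq N^\eps(N/A)^d$ and $a_1,\ldots,a_d$ with $|q\alpha_j-a_j|\leq N^{\eps-j}(N/A)^d$ for $1\leq j\leq d$. Thus Hypothesis \ref{hyp} holds for $\calD=\{1,\ldots,d\}$, with the uniform measure and any $\sigma<1/(2d(d-1))$. For $d\geq 6$ such a $\sigma$ is at most $1/(10d)$. We may assume that $\theta>0$, and we choose $\tau$ and $\sigma$ with $r\theta<\tau<\sigma<1/(2d(d-1))$. The theorem now follows from Theorem \ref{thmtransfer} as in the previous proof, with $\delta_1=\ldots=\delta_r=N^{-\theta}$.
\end{proof}

\end{document}
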